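# Multiplicity one for finite spin groups

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a connected reductive group over $\mathbf F_q$ with Frobenius map $F$. The Jordan decomposition (Theorem 5.2 below) labels the irreducible representations of $G^F$ by semisimple classes of the dual group together with unipotent representations of their centralizers. For groups with connected centre it was proved by Lusztig [L1], building on [DL]. In [L3] he reduced the general case to a multiplicity one statement for split spin groups of dimension divisible by $4$ in odd characteristic. His proof of that statement is in [L4]; an account appeared earlier in [CE, Ch. 16]. It enumerates the conjugacy classes of both rational forms of the spin group and the parameters in both dual groups, and then compares the results by means of Jacobi's identity. Geck and Malle [GM, §1.7] ask for a more conceptual argument, and recent refinements such as [AM] quote the statement as an input. There are also categorical approaches to the Jordan decomposition [LY], [E], which rest on a substantial amount of sheaf theory.

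We give a short proof of the multiplicity one statement and deduce Theorem 5.2 for all $G$ and $q$. As in [L4], the theory for groups with connected centre is assumed; the results needed are stated in 1.5 and 5.3.

**0.2.** The proof still counts, but it counts very little. The problem concerns a finite group $\Gamma$ with a normal subgroup $H$ of index $4$. We consider the space $\mathcal F$ of functions on *one nontrivial coset* of $H$ which transform under conjugation by a sign character $\beta$. Then

$$\dim\mathcal F=N/2+N',$$

where $N$ counts the irreducible characters whose stabilizer under twisting is $\{1,\beta\}$, and $N'$ counts those for which multiplicity one fails. Jordan normal form gives an upper bound for $\dim \mathcal F$. Irreducible characters in the span of the Deligne–Lusztig characters give a lower bound for $N/2$. The bounds agree because $\prod_j(1+X^j)/(1+X^{2j})=\prod_{j\text{ odd}}(1+X^j)$, so $N'=0$. We need no non-split form, no spinor norms, no enumeration of symbols and no theta series.

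The idea of comparing conjugacy classes with data in the dual group is Lusztig's, as is the device 1.4 (see [L4, 1.2]). The Clifford algebra calculations in Section 2 adapt those of [L2, §14] and [L4, §3]. The identity in 1.2 is a variant of Brauer's permutation lemma. The reduction to spin groups and the deduction of Theorem 5.2 follow the plan of [L3]; we include proofs. What is new is the passage to a single coset and the two bounds. No result of [L4] is used.

**0.3. Notation.** Let $\mathbf k$ be an algebraic closure of $\mathbf F_q$. Algebraic groups are identified with their $\mathbf k$-points. We write $G^0$ for the identity component of $G$, $\mathcal Z_G$ for its centre and $Z_G(g)$ for a centralizer. The semisimple and unipotent parts of $g$ are $g_s,g_u$. Representations and functions are over $\bar{\mathbf Q}_l$, where $l\nmid q$. The set of irreducible characters of a finite group $\Gamma$ is $\operatorname{Irr}(\Gamma)$.

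## Contents

1. Preliminaries.
2. Functions on a coset.
3. Characters from the dual group.
4. Multiplicity one.
5. The Jordan decomposition.

## 1. Preliminaries

**1.1.** Let $H$ be a normal subgroup of a finite group $\Gamma$, with $\Gamma/H$ abelian. The characters $\lambda$ of $\Gamma/H$ act on $\operatorname{Irr}(\Gamma)$ by multiplication. We call $(\Gamma,H)$ *multiplicity free* if $\chi|_H$ is multiplicity free for all $\chi\in\operatorname{Irr}(\Gamma)$. We use three standard facts of Clifford theory [I, Ch. 6 and 11.22].

(a) *The norm of $\chi|_H$ is the order of the stabilizer of $\chi$. The irreducible characters whose restriction has a constituent in common with $\chi|_H$ are the $\lambda\chi$.*

(b) *$(\Gamma,H)$ is multiplicity free if and only if every $\psi\in\operatorname{Irr}(H)$ extends to its stabilizer in $\Gamma$. This holds if $\Gamma/H$ is cyclic.*

(c) *If $Y$ is central in $\Gamma$, then $(\Gamma,H)$ is multiplicity free if and only if $(\Gamma,HY)$ is.*

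**1.2.** Assume that $\Gamma/H\cong\mathbf Z/2\times\mathbf Z/2$. Let $\beta\ne1$ be a character of $\Gamma/H$, with kernel $L\subset\Gamma$. Let $\mathcal F$ be the space of functions $f$ on the coset $L-H$ such that

$$f(xgx^{-1})=\beta(x)f(g)\qquad\text{for all }x\in\Gamma .$$

Let $N$ be the number of $\chi\in\operatorname{Irr}(\Gamma)$ with stabilizer exactly $\{1,\beta\}$. Let $N'$ be the number of $\chi\in\operatorname{Irr}(\Gamma)$ such that $\chi|_H$ is not multiplicity free. We show:

(a) $\dim\mathcal F=N/2+N'$.

Let $\mathcal F'$ be the space of functions on all of $L$ with the same transformation rule. If $\beta\chi=\chi$, then $\chi|_L=\psi+\psi'$, where $\psi,\psi'$ are distinct irreducible characters interchanged by $\Gamma-L$. The differences $\psi-\psi'$, one for each such $\chi$, form a basis of $\mathcal F'$.

Let $\alpha$ be a character of $\Gamma/H$ other than $1,\beta$. It equals $1$ on $H$ and $-1$ on $L-H$, so $\mathcal F$ is the $(-1)$-eigenspace of multiplication by $\alpha$ on $\mathcal F'$. The $N$ basis lines with $\alpha\chi\ne\chi$ are interchanged in pairs and contribute $N/2$. If $\alpha\chi=\chi$, there are two possibilities.

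- If $\alpha\psi=\psi$, the line has eigenvalue $1$. By 1.1(a), $\psi|_H$ and $\psi'|_H$ are disjoint of norm $2$, so $\chi|_H$ is multiplicity free.
- If $\alpha\psi=\psi'$, the line has eigenvalue $-1$ and $\chi|_H=2\psi|_H$.

Finally, if the stabilizer of $\chi$ has order at most $2$, then $\chi|_H$ is multiplicity free by 1.1(a). This proves (a).

**1.3.** Let $A$ be a finite group with an automorphism $F$. Let $Z$ be a group mapping to the centre of $A$, and let $\beta:Z\to\{\pm1\}$ be a character. Let $c$ be the number of irreducible representations of $A$ on which $Z$ acts by $\beta$.

(a) *The functions $\phi$ on $A$ with $\phi(b^{-1}aF(b))=\phi(a)$ and $\phi(za)=\beta(z)\phi(a)$, for all $a,b\in A$ and $z\in Z$, form a space of dimension at most $c$. Equality holds if $F=1$.*

Indeed, $\phi$ is determined by the operators $\sum_a\phi(a)\rho(a)$ with $\rho$ irreducible. Such an operator intertwines $\rho\circ F$ with $\rho$, and it vanishes unless $Z$ acts on $\rho$ by $\beta$. Now apply Schur's lemma. If $F=1$, the $c$ characters in question lie in the space.

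**1.4.** There are $q^r$ multisets of size $r$ in $\mathbf k$ that are stable under $x\mapsto x^q$, since they are the multisets of roots of monic polynomials over $\mathbf F_q$. The same count holds for $x\mapsto-x^q$, as one sees on multiplying by a solution of $a^{q-1}=-1$. Define integers $d_n$ by

$$\sum_{n\ge0}d_nX^n=\prod_{j\ge1\text{ odd}}(1+X^j)\prod_{j\ge1}(1-qX^{2j})^{-1}.$$

**1.5.** Let $G$ be connected reductive over $\mathbf F_q$, with dual group $G^*$. An $F$-stable maximal torus $T\subset G^*$ and an element $s\in T^F$ determine a Deligne–Lusztig character $R_T^G(s)$ of $G^F$. Each $t\in\mathcal Z_{G^*}^F$ determines a linear character $\hat t$ of $G^F$, given on maximal tori by duality, and $\hat t\,R_T^G(s)=R_T^G(ts)$.

Assume now that $G$ is split and has connected centre. Let $T^*\subset G^*$ be a split maximal torus with Weyl group $W$. For $s\in T^*$, the stabilizer $W_s$ is generated by the reflections in the roots that are trivial on $s$. Let $\mathcal P$ be the set of pairs $(s,E)$, where $s\in T^*$ and $E\in\operatorname{Irr}(W_s)$ forms a family by itself in the sense of [L1, Ch. 4]. By [L1, 4.4, 4.6], this condition holds for any outer tensor product of

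- irreducible representations of symmetric groups, and
- *degenerate* representations of groups $W(D_{2r})$.

The latter are the two constituents of the restriction of the representation $(\pi,\pi)$ of $W(B_{2r})$, where $\pi$ is a partition of $r\geq 1$. They are interchanged by $W(B_{2r})-W(D_{2r})$.

The group $W$ acts on $\mathcal P$. We also set $F(s,E)=(s^q,E)$ and $t(s,E)=(ts,E)$ for $t\in\mathcal Z_{G^*}$; both operations commute with $W$.

Suppose that $w_1F$ fixes $(s,E)$ for some $w_1\in W$. For $w\in W_sw_1$ let $R_w(s)$ be the Deligne–Lusztig character attached to $s$ and the torus of type $w$. Extend $E$ to a representation $\tilde E$ of $\langle W_s,w_1\rangle$ and put

$$R_{s,E}=|W_s|^{-1}\sum_{w\in W_sw_1}\operatorname{tr}(w,\tilde E)\,R_w(s).$$

Up to a root of unity, this depends only on the $W$-orbit of $(s,E)$. By [DL, 6.8], different orbits give orthogonal functions. By [L1, Theorem 4.23], applied to a family with one element, $R_{s,E}$ is a root of unity times an irreducible character. Thus:

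(a) *There is an injection $(\mathcal P/W)^F\to\operatorname{Irr}(G^F)$ under which $t\in\mathcal Z_{G^*}^F$ acts as multiplication by $\hat t$.*

**1.6.** *From here until the end of 4.1, $q$ is odd and $n\ge4$ is even.*

Let $V$ be a split quadratic space of dimension $2n$. Let $S$ be its spin group, realized in the Clifford algebra, with the split Frobenius map $F$. The covering $\kappa:S\to SO(V)$ has kernel $\{1,\delta\}$, where $\delta$ is the scalar $-1$ of the Clifford algebra. The centre $Z=\kappa^{-1}\{\pm1\}$ is isomorphic to $\mathbf Z/2\times\mathbf Z/2$, and $F$ acts trivially on it.

Let $T\subset S$ be a split maximal torus, and let $\pm e_1,\dots,\pm e_n$ be its weights on $V$. The half-spin weight $\varpi=(e_1+\dots+e_n)/2$ satisfies $\varpi(\delta)=-1$. Put $\beta=\varpi|_Z$ and $\ker\beta=\{1,\omega\}$, so that $\kappa(\omega)=-1$. A reflection of $V$ induces an automorphism of $S$ that interchanges $\omega$ and $\delta\omega$.

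Let $\tilde S=(S\times T)/Z$, with $Z$ embedded diagonally. Its centre $\mathcal T$ is the image of $1\times T$. We have $\tilde S=S\mathcal T$ and $S\cap\mathcal T=Z$. Set

$$\Gamma=\tilde S^F,\qquad H=S^F\mathcal T^F,\qquad\tau=|\mathcal T^F|=(q-1)^n.$$

Write an element of $\Gamma$ as $gt$ with $g\in S$, $t\in\mathcal T$. Then $gt\mapsto g^{-1}F(g)$ is a well-defined homomorphism $\Gamma\to Z$ with kernel $H$. It is onto by Lang's theorem. We use it to regard $\beta$ as a character of $\Gamma/H$, and we adopt the notation $L,\mathcal F,N,N'$ of 1.2.

## 2. Functions on a coset

**2.1.** Let $\Sigma=\{g\in S;\ F(g)=\omega g\}$. The coset $L-H$ is the disjoint union of the $\tau/4$ sets $\Sigma t$, where $t$ runs over $\{t\in\mathcal T;\ F(t)=\omega t\}$ modulo $Z$. Each of these sets is stable under conjugation by $\Gamma$. Hence

(a) $\dim\mathcal F=(\tau/4)\dim\mathcal F_0$,

where $\mathcal F_0$ is the space of functions $f$ on $\Sigma$ such that

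$$f(hgh^{-1})=\beta(h^{-1}F(h))f(g)\qquad\text{whenever }h\in S,\ h^{-1}F(h)\in Z.$$

For $g\in S$ let $A(g)=Z_S(g)/Z_S(g)^0$. Let $c(g)$ be the number of irreducible representations of $A(g)$ on which $Z$ acts by $\beta$. We show:

(b) *$\dim\mathcal F_0\le\sum_g c(g)$, where $g$ runs over representatives of the conjugacy classes of $S$ that meet $\Sigma$.*

Let $g\in\Sigma$. Then $Z_S(g)$ is $F$-stable, and $xgx^{-1}\in\Sigma$ if and only if $x^{-1}F(x)\in Z_S(g)$. By Lang's theorem, $xgx^{-1}\mapsto x^{-1}F(x)$ induces a bijection from the $S^F$-orbits of such elements to the $F$-conjugacy classes of $A(g)$. If $h^{-1}F(h)=z\in Z$, then replacing $x$ by $hx$ multiplies $x^{-1}F(x)$ by $z$. So the restriction of $f\in\mathcal F_0$ to the conjugates of $g$ in $\Sigma$ becomes a function as in 1.3(a). This proves (b).

**2.2.** Let $g\in S$ and $y=\kappa(g)$. Let $m(\lambda,j)$ be the number of Jordan blocks of $y$ with eigenvalue $\lambda$ and size $j$. We recall the following from [SS, IV.2]. These numbers determine the $O(V)$-conjugacy class of $y$. They satisfy $m(\lambda,j)=m(\lambda^{-1},j)$, and $m(\pm1,j)$ is even for even $j$. The group $Z_{O(V)}(y)$ is the semidirect product of a connected unipotent group and the product of the groups

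- $GL_{m(\lambda,j)}$, for each $j$ and each pair $\{\lambda,\lambda^{-1}\}$ with $\lambda\ne\pm1$;
- $Sp_{m(\lambda,j)}$, for $\lambda=\pm1$ and $j$ even;
- $O_{m(\lambda,j)}$, for $\lambda=\pm1$ and $j$ odd.

Each factor acts on the sum of the corresponding blocks as $j$ copies of its natural representation, together with $j$ copies of the dual in the case of $GL$. Since $Z_S(g)$ has index at most $2$ in $\kappa^{-1}(Z_{SO(V)}(y))$, these two groups have the same identity component.

*In the rest of 2.2 and in 2.3, assume that $g\in\Sigma$ and $c(g)\neq0$.* Since $\beta(\delta)=-1$, we have $\delta\notin Z_S(g)^0$. We show:

(a) *If $j$ is odd, then $m(\lambda,j)=0$ for $\lambda\ne\pm1$, and each of $m(1,j)$, $m(-1,j)$ is at most $1$.*

Otherwise, a subgroup $GL_1$ or $SO_2$ of one of the factors above gives a cocharacter $\nu$ of $Z_{SO(V)}(y)$ whose nonzero weights on $V$ are $1$ and $-1$, each with multiplicity $j$. After conjugation into $\kappa(T)$, its pairing with $\varpi$ lies in $j/2+\mathbf Z$. So $\nu$ does not lift to $S$, and $\kappa^{-1}(\nu(\mathbf k^*))$ is connected. This gives $\delta\in Z_S(g)^0$, a contradiction.

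Since $F(y)=-y$, we also have $m(\lambda,j)=m(-\lambda^q,j)$. Hence the blocks of odd size are indexed by $I\times\{1,-1\}$, where

$$I=\{j\text{ odd};\ m(1,j)=1\}.$$

The blocks of size $2j$ can be grouped in pairs with eigenvalues $\lambda,\lambda^{-1}$. Let $M_j$ be the multiset of the numbers $\lambda+\lambda^{-1}$, one for each pair. It is stable under $x\mapsto-x^q$, and

$$n=\sum_{j\in I}j+\sum_{j\ge1}2j\,|M_j|.$$

The data $I,M_1,M_2,\dots$ determine all the $m(\lambda,j)$. By 1.4 we obtain:

(b) *The element $y$ lies in one of at most $d_n$ conjugacy classes of $O(V)$.*

**2.3.** Let $\mathcal O$ be the $O(V)$-conjugacy class of $y$. We show:

(a) *The sum of $c(g')$, over representatives $g'$ of the $S$-conjugacy classes in $\kappa^{-1}(\mathcal O)$, is at most $2$.*

Assume first that $I=\emptyset$. Then $Z_{O(V)}(y)$ is connected, so $A(g)=\{1,\delta\}$. Since $c(g)\ne0$, we have $\omega\in Z_S(g)^0$ and $c(g)=1$. Let $g_1$ be the image of $g$ under the automorphism induced by a reflection. Then $\delta\omega\in Z_S(g_1)^0$, so $c(g_1)=0$. Every class in $\kappa^{-1}(\mathcal O)$ contains one of $g,\delta g,g_1,\delta g_1$, and multiplication by $\delta$ does not change $c$. Thus (a) holds in this case.

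Assume now that $I\ne\emptyset$. Put $B_\pm=I\times\{\pm1\}$ and $B=B_+\cup B_-$. Note that $|I|$ is even, because $n$ is. The odd blocks $V_b$, $b\in B$, are nondegenerate and mutually orthogonal; choose an orthonormal basis in each. For $J\subset B$ of even size, let $v_J\in S$ be the product, in some order, of the basis vectors of the $V_b$ with $b\in J$. Then $\kappa(v_J)$ is $-1$ on these blocks and $1$ on their orthogonal complement. By 2.2, the elements $v_J,\delta v_J$ represent the components of $\kappa^{-1}(Z_{SO(V)}(y))$. We have

(b) $v_Jv_{J'}v_J^{-1}=\delta^{|J\cap J'|}v_{J'}$,

(c) $v_J\,g\,v_J^{-1}=\delta^{|J\cap B_-|}g$.

Here (b) holds because orthogonal vectors anticommute and the blocks have odd dimension. For (c), note that $v_J$ commutes with $g_u$, which is the only unipotent element above $y_u$. Let $V^\pm$ be the $(\pm1)$-eigenspaces of $y_s$; they have even dimension. Write $g_s=vg''$, where $v$ is the product of an orthonormal basis of $V^-$ and $g''$ lies in the even Clifford algebra of $(V^++V^-)^\perp$. Then $g_s$ commutes with the vectors of $V^+$ and anticommutes with those of $V^-$. This gives (c).

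Taking $J=\{(j,1),(j,-1)\}$ in (c), we see that $g$ is conjugate to $\delta g$. Also $Z_{O(V)}(y)\not\subset SO(V)$. Hence $\kappa^{-1}(\mathcal O)$ is a single class, and it remains to show that $c(g)\le2$.

By (c), $A(g)$ consists of the $v_J,\delta v_J$ for which $|J\cap B_+|$ and $|J\cap B_-|$ are both even. Let $\phi$ be a class function on $A(g)$ with $\phi(za)=\beta(z)\phi(a)$ for $z\in Z$. Suppose that, for some sign $\epsilon$, the set $J\cap B_\epsilon$ is neither empty nor all of $B_\epsilon$. Choose a two-element set $J'\subset B_\epsilon$ with $|J\cap J'|=1$. By (b), $v_{J'}$ conjugates $v_J$ to $\delta v_J$, so $\phi(v_J)=0$. Thus $\phi$ is determined by its values at $1,v_{B_+},v_{B_-},v_B$.

Finally, $-\kappa(v_B)$ is $1$ on the odd blocks and $-1$ on the even ones, so it lies in the product of the $GL$ and $Sp$ factors. Hence $\omega$ equals $v_B$ or $\delta v_B$ in $A(g)$. It follows that $\phi$ is determined by $\phi(1)$ and $\phi(v_{B_+})$. By 1.3(a), $c(g)\le2$. This proves (a).

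**2.4.** Combining 2.1(a), 2.1(b), 2.2(b) and 2.3(a), we obtain

(a) $\dim\mathcal F\le\tau d_n/2$.

## 3. Characters from the dual group

**3.1.** We apply 1.5 to $G=\tilde S$. Put $\tilde T=T\mathcal T$, so that $T^*=X(\tilde T)\otimes\mathbf k^*$, where $X(\tilde T)$ is the character group. The centre $C$ of $\tilde S^*$ is the split torus dual to $\tilde S/S$. Hence $|C^F|=\tau$, and $t\mapsto\hat t$ identifies $C^F$ with the group of characters of $\Gamma/S^F$.

The derived group of $\tilde S^*$ is again a spin group. It has the maximal torus $T'=\Lambda\otimes\mathbf k^*$, where

$$\Lambda=\Big\{\sum a_ie_i;\ a_i\in\mathbf Z,\ \sum a_i\text{ even}\Big\}$$

is the root lattice of $S$. Let $\kappa':T'\to(\mathbf k^*)^n$ be the double covering induced by $\Lambda\subset\mathbf Z^n$. Its kernel is generated by $\delta'=2e_n\otimes(-1)$. With $\zeta=2\varpi\otimes(-1)$ we have

$$C\cap T'=\{1,\delta',\zeta,\delta'\zeta\},\qquad\kappa'(\zeta)=(-1,\dots,-1).$$

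The group $\hat W=W(B_n)$ of signed permutations acts on $T'$ and on $(\mathbf k^*)^n$. The elements of $\hat W-W$ interchange $\zeta$ and $\delta'\zeta$. We show:

(a) $\hat\zeta=\beta$.

Both characters are trivial on $S^F$, and $\Gamma=S^F\tilde T^F$. Let $x=gt\in\tilde T^F$ with $g\in T$, $t\in\mathcal T$. The character $2\varpi\in\Lambda$ of $\tilde T$ is trivial on $\mathcal T$. Therefore, as signs,

$$\hat\zeta(x)=(2\varpi)(x)^{(q-1)/2}=\varpi(g)^{q-1}=\varpi(g^{-1}F(g))=\beta(x).$$

**3.2.** Let $\Pi$ be the set of functions $\lambda\mapsto\pi_\lambda$ from $\mathbf k^*$ to partitions such that

$$\pi_\lambda=\pi_{\lambda^{-1}}=\pi_{-\lambda}=\pi_{\lambda^q},\qquad 4|\pi_1|+\tfrac12\sum_{\lambda\ne\pm1}|\pi_\lambda|=n.$$

We show:

(a) $|\Pi|=d_n$.

The fibres of $\lambda\mapsto\lambda^2+\lambda^{-2}$ are the sets $\{\pm\lambda,\pm\lambda^{-1}\}$. The fibre over $2$ is $\{\pm1\}$, the fibre over $-2$ is $\{\pm\iota\}$ with $\iota^2=-1$, and all other fibres have four elements. So an element of $\Pi$ amounts to a partition-valued function $x\mapsto\sigma_x$ on $\mathbf k$ such that

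$$\sigma_{x^q}=\sigma_x,\qquad 4|\sigma_2|+|\sigma_{-2}|+2\sum_{x\ne\pm2}|\sigma_x|=n.$$

For each $j$, the parts equal to $j$ define a multiset in $\mathbf k$ stable under $x\mapsto x^q$. By 1.4, such multisets avoiding $\pm2$ have generating function $(1-X^{2j})^2/(1-qX^{2j})$ when each element is given weight $X^{2j}$. Hence $|\Pi|$ is the coefficient of $X^n$ in

$$\prod_{j\ge1}\frac{(1-X^{2j})^2}{(1-qX^{2j})(1-X^{4j})(1-X^j)}=\prod_{j\ge1}\frac{1+X^j}{1+X^{2j}}\prod_{j\ge1}(1-qX^{2j})^{-1}.$$

This is the series in 1.4, and (a) follows.

**3.3.** Fix $\pi\in\Pi$ and put $r=|\pi_1|$. Consider the elements $y\in(\mathbf k^*)^n$ with $2r$ coordinates equal to $1$, with $2r$ coordinates equal to $-1$, and with $|\pi_\lambda|$ coordinates in $\{\lambda,\lambda^{-1}\}$ for each pair with $\lambda\ne\pm1$. If $s\in T'$ lies above $y$, then

$$W_s=\prod_{\{\lambda,\lambda^{-1}\},\ \lambda\neq\pm1}\mathfrak S_{|\pi_\lambda|}\times W(D_{2r})\times W(D_{2r}).$$

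The last two factors are omitted if $r=0$. The stabilizer of $y$ in $\hat W$ is obtained by replacing both factors $W(D_{2r})$ by $W(B_{2r})$.

Let $E$ be the tensor product of the representations $\pi_\lambda$ of the symmetric groups and of a degenerate representation attached to $\pi_1$ on each factor $W(D_{2r})$. Let $\mathcal Y_\pi$ be the set of all pairs $(y,E)$ obtained in this way. It is stable under $(y,E)\mapsto(y^q,E)$ and $(y,E)\mapsto(-y,E)$. Since $W(B_{2r})$ interchanges the two degenerate representations, we have:

(a) *$\mathcal Y_\pi$ is a single $\hat W$-orbit, and the stabilizer of $(y,E)$ in $\hat W$ is $W_s$. In particular, $\mathcal Y_\pi$ consists of two $W$-orbits, interchanged by $\hat W-W$.*

We show:

(b) *For $(y,E)\in\mathcal Y_\pi$ there is $w\in W$ with $w(y,E)=(-y,E)$.*

As $W$ is normal in $\hat W$, it suffices to treat one pair. Choose $y$ so that it involves only one member of each $\{\lambda,\lambda^{-1}\}$. We can arrange that $-\lambda$ is used whenever $\lambda$ is, except for the $|\pi_\iota|$ coordinates equal to $\iota$. Choose the same degenerate representation on both factors. Let $w$ invert the coordinates equal to $\iota$ and, for all other values $\lambda$, swap in order the coordinates equal to $\lambda$ with those equal to $-\lambda$. Then $w(y,E)=(-y,E)$. Since $|\pi_\iota|\equiv n\equiv0\pmod 2$, we have $w\in W$. This proves (b).

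Let $\xi\in\mathcal P/W$ be the orbit of $(s,E)$. If $t\in C$ fixes $\xi$, then $w(s,E)=(ts,E)$ for some $w\in W$. So $t\in C\cap T'$ and $w(y,E)=(\pm y,E)$. If the sign is $+$, then $w\in W_s$ by (a), and $t=1$. The sign $-$ does occur, by (b). Thus the stabilizer of $\xi$ in $C$ is $\{1,\zeta\}$ or $\{1,\delta'\zeta\}$.

Now $\hat W-W$ interchanges these two subgroups, and it interchanges the two $W$-orbits in $\mathcal Y_\pi$. So exactly one of the two orbits gives the stabilizer $\{1,\zeta\}$. For this orbit put $\mathcal X_\pi=C\xi$; it does not depend on the choice of $s$ above $y$. Since $F$ preserves $\mathcal Y_\pi$ and fixes $\zeta$, it preserves $\mathcal X_\pi$. Moreover $\mathcal X_\pi$ determines $(\pm y,E)$ up to $W$, and hence determines $\pi$. We have proved:

(c) *The sets $\mathcal X_\pi$, $\pi\in\Pi$, are distinct $F$-stable $C$-orbits in $\mathcal P/W$, each with stabilizer $\{1,\zeta\}$.*

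**3.4.** Let $\xi\in\mathcal X_\pi$ and write $F(\xi)=t_0\xi$ with $t_0\in C$. The point $t\xi$ is fixed by $F$ exactly when $t^{-1}F(t)t_0\in\{1,\zeta\}$. By Lang's theorem there are $2\tau$ such $t\in C$, so $\mathcal X_\pi$ has $\tau$ fixed points. By 1.5(a) and 3.1(a), these give $\tau$ irreducible characters of $\Gamma$ with stabilizer exactly $\{1,\beta\}$. Using 3.2(a) and 3.3(c), we obtain

(a) $N\ge\tau d_n$.

## 4. Multiplicity one

**4.1.** By 1.2(a), 2.4(a) and 3.4(a),

$$N'=\dim\mathcal F-N/2\le\tau d_n/2-\tau d_n/2=0.$$

So $(\Gamma,H)$ is multiplicity free. By 1.1(c):

(a) *$(\tilde S^F,S^F)$ is multiplicity free.*

**4.2.** From now on $q$ is arbitrary. Let $G_1$ be semisimple and simply connected over $\mathbf F_q$. Let $T_1$ be an $F$-stable maximal torus in an $F$-stable Borel subgroup. As in 1.6, put $\tilde G_1=(G_1\times T_1)/\mathcal Z_{G_1}$, with centre $\mathcal T_1\cong T_1$. We show:

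(a) *$(\tilde G_1^F,G_1^F)$ is multiplicity free.*

This pair is a direct product over the $F$-orbits of almost simple factors of $G_1$. An orbit of length $d$ contributes the analogous pair for one factor with the Frobenius map $F^d$. So we may assume that $G_1$ is almost simple.

The map $gt\mapsto g^{-1}F(g)$ identifies $\tilde G_1^F/G_1^F\mathcal T_1^F$ with the largest quotient of $\mathcal Z_{G_1}$ on which $F$ acts trivially. If this group is cyclic, we apply 1.1(b) and 1.1(c). Otherwise $G_1$ has type $D_n$ with $n\ge4$ even, $q$ is odd, and $F$ acts trivially on the centre. Diagram automorphisms act faithfully on this centre, so $G_1$ is split, and 4.1(a) applies.

**4.3.** We show:

(a) *Let $G'$ be connected reductive over $\mathbf F_q$. Let $G\subset G'$ be a closed connected $F$-stable subgroup containing the derived group. Then $(G'^F,G^F)$ is multiplicity free.*

Let $p:G_1\to G'$ be the simply connected covering of the derived group. It induces an $F$-equivariant isomorphism of abstract groups $\tilde G_1/\mathcal T_1\cong G'/\mathcal Z_{G'}$. Let $P\subset\tilde G_1^F\times G'^F$ be the group of pairs whose images correspond under this isomorphism. By Lang's theorem for $\mathcal T_1$, the projection $P\to G'^F$ is onto.

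Let $P_1=\{(g,p(g));\ g\in G_1^F\}$. Every element of $P$ has the form $(gt,p(g)t')$ with $g\in G_1$ and $t,t'$ central. Hence all commutators in $P$ lie in $P_1$, so $P_1$ is normal with abelian quotient.

The first projection identifies $P_1$ with $G_1^F$. By 4.2(a) and 1.1(b), each $\psi\in\operatorname{Irr}(G_1^F)$ extends to its stabilizer in $\tilde G_1^F$. Pulling back gives an extension to its stabilizer in $P$. Thus $(P,P_1)$ is multiplicity free.

An irreducible representation of $G'^F$ inflates to an irreducible representation of $P$, so its restriction to $p(G_1^F)$ is multiplicity free. Since $p(G_1^F)\subset G^F$, its restriction to $G^F$ is multiplicity free as well.

## 5. The Jordan decomposition

**5.1.** Let $G$ be any connected reductive group over $\mathbf F_q$. Let $s\in G^{*F}$ be semisimple, and put $Z(s)=Z_{G^*}(s)$. Let $\operatorname{Irr}^s(G^F)$ be the set of irreducible constituents of the $R_T^G(s)$, where $T$ runs over the $F$-stable maximal tori of $Z(s)^0$. These sets depend only on the $G^{*F}$-class of $s$, and as the class varies they partition $\operatorname{Irr}(G^F)$; see [DL] and [CE, Ch. 8].

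For a connected reductive group $M$ over $\mathbf F_q$, let $\mathfrak U(M)$ be the set of unipotent characters of $M^F$. Let $\epsilon_M=(-1)^e$, where $e$ is the $\mathbf F_q$-rank of $M$.

The group $A=(Z(s)/Z(s)^0)^F=Z(s)^F/Z(s)^{0F}$ acts on $\mathfrak U(Z(s)^0)$. Let $\mathfrak U(Z(s))$ be the set of isomorphism classes of irreducible $A$-equivariant local systems on this finite set. Such a local system is given by an $A$-orbit, its *support*, together with an irreducible representation of the stabilizer of a point. Conjugation by $G^{*F}$ transports all these objects, so the following statement depends only on the class of $s$.

**Theorem 5.2** (Lusztig). *There is a bijection $\operatorname{Irr}^s(G^F)\leftrightarrow\mathfrak U(Z(s))$ with the following property. If $\rho$ corresponds to a local system with support $O$, then for every $F$-stable maximal torus $T$ of $Z(s)^0$,*

$$\langle\rho,R_T^G(s)\rangle=\epsilon_G\,\epsilon_{Z(s)^0}\sum_{u\in O}\langle u,R_T^{Z(s)^0}(1)\rangle.$$

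The proof occupies 5.3 and 5.4.

**5.3.** Choose a regular embedding $G\subset G'$; thus $G'$ is connected reductive over $\mathbf F_q$, has connected centre, and has the same derived group as $G$. We recall some standard facts [CE, §15.1]. The dual map $G'^*\to G^*$ is onto and its kernel is a central torus $K$. The map $k\mapsto\hat k$ identifies $K^F$ with the group of characters of $G'^F/G^F$.

Choose $s'\in G'^{*F}$ above $s$. Its centralizer $Z(s')$ is connected and maps onto $Z(s)^0$ with kernel $K$. In particular $\epsilon_{G'}\epsilon_{Z(s')}=\epsilon_G\epsilon_{Z(s)^0}$. Inflation identifies $\mathfrak U(Z(s)^0)$ with $\mathfrak U(Z(s'))$. If $T'$ is the preimage of $T$, then $R_T^{Z(s)^0}(1)$ inflates to $R_{T'}^{Z(s')}(1)$, and $R_{T'}^{G'}(s')$ restricts to $R_T^G(s)$.

Let $K_s$ be the group of $k\in K^F$ such that $ks'$ is $G'^{*F}$-conjugate to $s'$. Since $\hat k\operatorname{Irr}^{s'}(G'^F)=\operatorname{Irr}^{ks'}(G'^F)$, this is the stabilizer of $\operatorname{Irr}^{s'}(G'^F)$ in $K^F$. On the preimage of $Z(s)^F$ in $G'^{*F}$, the map $g\mapsto gs'g^{-1}s'^{-1}$ is a homomorphism onto $K_s$ with kernel $Z(s')^F$. Hence $A\cong K_s$, and $A$ is abelian.

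We use the theorem for groups with connected centre in the following form.

(a) *There is a bijection $\Psi:\operatorname{Irr}^{s'}(G'^F)\to\mathfrak U(Z(s)^0)$ which carries $K_s$-orbits onto $A$-orbits and satisfies, for all $\chi$ and $T$,*

$$\langle\chi,R_{T'}^{G'}(s')\rangle=\epsilon_G\,\epsilon_{Z(s)^0}\langle\Psi(\chi),R_T^{Z(s)^0}(1)\rangle.$$

The bijection comes from [L1, Theorem 4.23]. Its compatibility with the two actions is [L3, Proposition 8.1]; see also [DM, Theorem 7.1]. These results concern only the characters of $G'^F$ and do not involve multiplicity one.

**5.4.** Let $O$ be an $A$-orbit in $\mathfrak U(Z(s)^0)$, and let $\chi\in\Psi^{-1}(O)$. The stabilizer of $\chi$ in $K^F$ lies in $K_s$, so it has order $|A|/|O|$. By 4.3(a) and 1.1(a), $\chi|_{G^F}$ is a sum of $|A|/|O|$ distinct irreducible characters. Let $\mathcal E_O$ be the set of these; it depends only on $O$.

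Let $\rho\in\mathcal E_O$. By 4.3(a) and 1.1(a) again, $\operatorname{Ind}_{G^F}^{G'^F}\rho$ is the sum of the members of the $K^F$-orbit of $\chi$, each taken once. The members lying in $\operatorname{Irr}^{s'}(G'^F)$ are exactly those of $\Psi^{-1}(O)$. Hence the sets $\mathcal E_O$ are disjoint. Frobenius reciprocity and 5.3(a) give

$$\langle\rho,R_T^G(s)\rangle=\sum_{\chi'\in\Psi^{-1}(O)}\langle\chi',R_{T'}^{G'}(s')\rangle=\epsilon_G\,\epsilon_{Z(s)^0}\sum_{u\in O}\langle u,R_T^{Z(s)^0}(1)\rangle.\tag{a}$$

The character $\sum_{u\in O}u$ is not orthogonal to the regular character of $Z(s)^{0F}$, which is a linear combination of Deligne–Lusztig characters [DL, 7.5]. Among these, only the $R_T^{Z(s)^0}(1)$ have unipotent constituents. So (a) is nonzero for some $T$, and $\mathcal E_O\subset\operatorname{Irr}^s(G^F)$. Conversely, each element of $\operatorname{Irr}^s(G^F)$ occurs in the restriction of some $R_{T'}^{G'}(s')$, and so lies in some $\mathcal E_O$. Thus the $\mathcal E_O$ partition $\operatorname{Irr}^s(G^F)$.

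Since $A$ is abelian, exactly $|A|/|O|=|\mathcal E_O|$ elements of $\mathfrak U(Z(s))$ have support $O$. For each $O$, match them with the elements of $\mathcal E_O$ in any way. By (a), the resulting bijection has the required property. This proves Theorem 5.2. ∎

## References

[AM] P. Arote and M. Mishra, *Pinned Jordan decomposition and Harish-Chandra induction for finite reductive groups*, arXiv:2605.03036.

[CE] M. Cabanes and M. Enguehard, *Representation theory of finite reductive groups*, Cambridge Univ. Press, 2004.

[DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976), 103–161.

[DM] F. Digne and J. Michel, *On Lusztig's parametrization of characters of finite groups of Lie type*, Astérisque 181–182 (1990), 113–156.

[E] A. Eteve, *Jordan decomposition, categorical traces and Deligne–Lusztig theory*, arXiv:2501.04113.

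[GM] M. Geck and G. Malle, *The character theory of finite groups of Lie type: a guided tour*, Cambridge Univ. Press, 2020. A version of Chapter 1 is arXiv:1608.01156.

[I] I. M. Isaacs, *Character theory of finite groups*, Academic Press, 1976.

[L1] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. of Math. Studies 107, Princeton Univ. Press, 1984.

[L2] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984), 205–272.

[L3] G. Lusztig, *On the representations of reductive groups with disconnected centre*, Astérisque 168 (1988), 157–166.

[L4] G. Lusztig, *Irreducible representations of finite spin groups*, Represent. Theory 12 (2008), 1–36; arXiv:math/0702619.

[LY] G. Lusztig and Z. Yun, *Endoscopy for Hecke categories, character sheaves and representations*, arXiv:1904.01176.

[SS] T. A. Springer and R. Steinberg, *Conjugacy classes*, in: Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970, 167–266.
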